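\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Global mixed Torelli for elliptic surfaces of amplitude 1]
{A Global Mixed Torelli Theorem for the Elliptic Surfaces of Amplitude $1$ in Weighted Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

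\begin{abstract}
Among the hypersurfaces of amplitude $1$ in $\bP(1,2,a,b)$, Pearlstein and Peters found two families of properly elliptic surfaces, with $18$ and $17$ moduli, and proved an infinitesimal mixed Torelli theorem on certain subfamilies. We show that the mixed period map is an immersion everywhere, and that the mixed Hodge structure on the complement of the canonical curve determines the surface outside a subvariety of dimension at most one. An example shows that there are exceptions once rational double points are allowed. The pure period maps are far from injective: their degrees are $394656$ and $82620$.

\noindent MSC Class: 14C34; 14J27; 32G20
\end{abstract}

\maketitle

\section*{Introduction}

When the Hodge structure of a surface does not determine it, one may try the mixed Hodge structure of the complement of a canonical curve. This approach goes back to S.~Usui \cite{Usui}. Elliptic surfaces with multiple fibers are a natural test for it, since their periods do not see where these fibers lie; see K.~Chakiris \cite{Chak} and N.~Shepherd-Barron \cite[\S11]{SB}.

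\subsection*{1}
G.~Pearlstein and C.~Peters \cite{PP} study two such families: the quasi-smooth surfaces of degree $14$ in $\bP(1,2,3,7)$, called \textbf{\emph{type 1}}, and those of degree $12$ in $\bP(1,2,3,5)$, called \textbf{\emph{type 2}}. We always require the curve $x_0=0$ to be quasi-smooth as well, so that the mixed Hodge numbers are constant. The moduli spaces $\cM_1$ and $\cM_2$ have dimensions $18$ and $17$.

The minimal resolution $X$ of such a surface $\bar X$ is elliptic with $p_g=1$, $q=0$. It has one double fiber $2C$, and $C$ is its canonical curve. The exceptional locus is a $(-3)$-curve $E$ for type 1, and a chain $E+G$ with $G^2=-2$ for type 2. Put $U=X\setminus C$. The \textbf{\emph{mixed period}} $\bH(\bar X)$ consists of
\begin{itemize}
\item the mixed Hodge structure $H^2(U,\bZ)$;
\item the intersection form on the image of $H^2_c(U,\bZ)\to H^2(U,\bZ)$;
\item the classes of the exceptional curves.
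\end{itemize}

It is shown in \cite[\S\S4.1, 5.1]{PP} that the pure period map is an immersion at a general point, that it is not along certain loci of dimensions $11$ and $10$, and that there the mixed period map is an immersion. The last statement is proved by a computation at one surface of each type, followed by semi-continuity. All these results are local.

\subsection*{2}
Our main result extends the local statement to every point and adds a global one.

\begin{thm*}[=Theorems~\ref{thm:local} and \ref{thm:global}]
Let $i=1$ or $2$.
\begin{enumerate}
\item The mixed period map is an immersion at every surface of type $i$.
\item There is a closed algebraic subset $Z_i\subset\cM_i$ with $\dim Z_i\le1$ such that, for $\bar X\in\cM_i\setminus Z_i$ and arbitrary $\bar X'\in\cM_i$,
\[
\bH(\bar X)\simeq\bH(\bar X')\quad\Longrightarrow\quad\bar X\simeq\bar X'.
\]
For each value of $j(C)$ the set $Z_i$ has only finitely many points.
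\item The same implication holds whenever the fibration on $X$ is isotrivial.
\end{enumerate}
\end{thm*}

So the mixed period map has degree one onto its image, and injectivity can only fail in codimension at least $17$, respectively $16$. We have not been able to decide whether $Z_i$ can be taken empty. The corresponding statement for mildly singular surfaces is false.

\begin{prop*}[=Proposition~\ref{prop:example}]
There are two non-isomorphic surfaces of degree $14$ in $\bP(1,2,3,7)$, quasi-smooth apart from rational double points $E_8$ and $D_8$, whose minimal resolutions have isomorphic mixed periods.
\end{prop*}

\subsection*{3}
The \textbf{\emph{pure period}} is the polarized Hodge structure on the orthogonal complement of $C$ and the exceptional curves in $H^2(X,\bZ)$. We determine exactly how much it forgets.

\begin{thm*}[=Theorem~\ref{thm:degree}]
The pure period map has degree $394656$ for type 1 and degree $82620$ for type 2.
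\end{thm*}

The closest result known to us concerns elliptic surfaces with $p_g=q=1$. Their period map is dominant by Engel, Greer and Ward \cite{EGW}, and has degree $121576$ by Alexeev and Zhang \cite{AZ}. As in \cite{AZ} we count torsors under a fixed Jacobian fibration, but we use de Jonqui\`eres' formula where they use modular forms.

\subsection*{4}
The Torelli theorem for K3 surfaces recovers the Jacobian of $X$. What remains is to recover a point of the base curve from an extension class in the sense of Carlson \cite{Car}, much as in the pointed Torelli theorem for curves \cite{Pulte}. Friedman and Griffiths \cite[Introduction and \S5.6]{FG} raise several Torelli problems for $H^2$ of the complement of an elliptic curve, and note that such extensions are hard to exploit when $p_g=1$.

We show that if the extension classes at two points agree, the Jacobian carries a logarithmic $2$-form whose periods lie in a lattice. If this form moves with constant periods, it comes from a rational elliptic surface, and this forces fibers larger than those of $X$. The multivalued primitive used to prove this is the pair $(a,a_D)$ of Seiberg and Witten \cite{SW}.

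\subsection*{Conventions and Notation}
{\small
\begin{itemize}
\item We work over $\bC$. Cohomology has integral coefficients unless stated otherwise.
\item An elliptic K3 surface $\pi:S\to\bP^1$ has a zero section $O$. Its fiber over $p$ is $S_p$, and $\bV$ is the local system $R^1\pi_*\bZ$ on the locus of smooth fibers.
\item We use the theory of elliptic surfaces as in \cite[Ch.~V]{BHPV}, and the Torelli theorem for K3 surfaces \cite{Huy}: a Hodge isometry of $H^2$ taking an ample class to an ample class comes from an isomorphism.
\end{itemize}}

\section{The surfaces and their Jacobians}

\subsection{The fibers}
By \cite[\S2.1]{PP} the equations can be written as
\begin{align*}
\text{type 1:}\quad& x_3^2=x_1x_2^4+(\text{terms in $x_0,x_1,x_2$ of lower degree in $x_2$}),\\
\text{type 2:}\quad& x_1x_3^2+x_0x_3\,Q(x_0^3,x_2)+P(x_0,x_1,x_2)=0,
\end{align*}
where $Q$ is a quadratic form and $P$ contains $x_2^4$. The only singular point of $\bar X$ is the point $x_0=x_1=0$. For type 1 it is $\frac13(1,1)$ in the orbifold coordinates $x_0,x_3$. For type 2 it is $\frac15(1,3)$ in $x_0,x_2$, and $E$, $G$ correspond to the weights $(\frac25,\frac15)$, $(\frac15,\frac35)$.

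From this one reads off, as in \cite[\S3]{PP}, that $t=x_1/x_0^2$ defines an elliptic fibration on $X$ with fiber $2C$ at infinity, that $K_X=C$, and that $C\cdot E=1$. For type 2 the curve $G$ lies in the fiber $t=0$, which we call the \textbf{\emph{special fiber}}. It has multiplicity $1$ there if $Q\ne0$ and multiplicity $2$ if $Q=0$.

\begin{lemma}\label{lem:fibers}
Over $t\neq\infty$, a non-special fiber is reduced and has at most two components, all of which meet $E$. For the special fiber there are two cases.
\begin{enumerate}
\item It is of type $I_0^*$ and $G$ is its double component.
\item It is reduced with at most four components, and $E$ meets $G$ and one other component $G^\dagger$. If there are four, $G$ and $G^\dagger$ are opposite in the cycle. An involution of $X$ preserves $E$ and exchanges $G$ and $G^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x_0=1$, $z=x_2$. After completing the square, a non-special fiber is $w^2=f(t,z)$, where $f$ is a quartic in $z$ whose leading coefficient is a non-constant linear function of $t$. If $f(t_0,z)$ vanished identically, the surface would be singular at the roots of $\partial_tf(t_0,z)$. So the fiber is reduced with at most two components. Each passes through the singular point of $\bar X$ and hence meets $E$.

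The affine part of the special fiber is $x_3Q(1,z)+P(1,0,z)=0$. Each common root $c$ of the two polynomials gives a line $z=c$, which meets $G$ and not $E$. A multiple line would contain a singular point of the surface, since the $t$-derivative of the equation is a monic quadratic in $x_3$ along it. If $Q=0$ we get four lines and case (1). If $Q\neq0$ there are at most two lines, and one further component $G^\dagger$, which meets every line. Since $E$ is a bisection it meets $G^\dagger$. The involution is $x_3\mapsto-x_3-x_0Q/x_1$; it is biregular because $K_X$ is nef.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\bar X,\bar X'$ have the same type and let $h:X\to X'$ be an isomorphism such that $h(E)$ and $E'$ are linearly equivalent on the generic fiber. For type 2 assume that $h$ preserves the special fibers. Then $\bar X\simeq\bar X'$.
\end{lemma}
\begin{proof}
The difference $h(E)-E'$ is equivalent to a vertical divisor. We claim that it is orthogonal to all fiber components. By Lemma~\ref{lem:fibers} this is clear except on a reduced special fiber with $n=3$ or $4$ components $\Theta_k$, numbered cyclically. There $\sum k\,(D\cdot\Theta_k)\equiv0\bmod n$ for vertical $D$. This sum separates the three pairs of components for $n=3$, and the two opposite pairs for $n=4$. The claim follows.

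So $h(E)\equiv E'+mC'$, and comparing squares gives $m=0$. Then $h(E)\cdot E'<0$, so $h(E)=E'$. After composing with the involution if necessary, also $h(G)=G'$. Contracting these curves gives $\bar X\simeq\bar X'$. This is a projective equivalence, since the coordinate ring is the canonical ring of the smooth locus.
\end{proof}

\subsection{Comparison with the Jacobian}
Let $S$ be an elliptic K3 surface and $S_p$ a smooth fiber. Let $L(S,p)\subset H^2(S\setminus S_p)$ consist of the classes of degree zero on the fibers. The Gysin sequence gives an extension of mixed Hodge structures
\begin{equation}\label{eq:ext}
0\to\Lambda\to L(S,p)\to H^1(S_p)(-1)\to0,
\end{equation}
where the unimodular lattice $\Lambda=\langle O,S_p\rangle^\perp\subset H^2(S)$ is the image of $H^2_c(S\setminus S_p)$. In the same way we have $\Lambda(U)\subset L(U)\subset H^2(U)$, with $\Lambda(U)=C^\perp/\bZ C\simeq\langle C,E\rangle^\perp$.

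The Jacobian $S$ of $X$ is a K3 surface. Its fiber over $p=\infty$ is smooth and $2$-isogenous to $C$. Its other fibers are of the same types as those of $X$. By Lemma~\ref{lem:fibers} it satisfies
\begin{equation}
\text{at most one fiber has more than two components, and none has more than five.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:compare}
There is a biholomorphism $U\simeq S\setminus S_p$ over $\bA^1$, compatible with the action of the Jacobian on the smooth fibers. It identifies $L(U)$ with $L(S,p)$ as mixed Hodge structures and $\Lambda(U)$ with $\Lambda$ as lattices.
\end{lemma}
\begin{proof}
The fibration $U\to\bA^1$ has no multiple fibers. So it is the twist of its Jacobian by a class in $H^1$ of the sheaf of holomorphic sections through the identity components. By the exponential sequence this group lies between $H^1(\bA^1,\cO)=0$ and $H^2(\bA^1,R^1\pi_*\bZ)=0$. This gives the biholomorphism.

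On both sides the weights of $L$ are $2$ and $3$, and $W_2$ is spanned by $\Lambda$, which is defined topologically. The holomorphic $2$-form of either surface is $\omega=dt\wedge\varpi$, where $\varpi$ is an algebraic generator over $\bA^1$ of the bundle of invariant differentials. So the two forms correspond up to a constant. On both sides $F^2L$ is spanned by $\omega$ and $t\omega$.

Finally $F^1L$ is the annihilator of $[\omega]\in F^2H^2_c$. A class in $L$ is dual to a locally finite cycle which near infinity is a tube of loops $\gamma_t$ over a ray. The integral of $\omega$ over the tube is $\int(\oint_{\gamma_t}\varpi)\,dt$, however the tube is drawn. On either compactification it can be drawn so as to extend to a chain with boundary in the fiber at infinity. So the two pairings with $[\omega]$ agree.
\end{proof}

\begin{definition}
A \textbf{\emph{coincidence}} for $(S,p)$ is a smooth fiber $S_q$ together with an isomorphism of mixed Hodge structures $\Psi:L(S,p)\to L(S,q)$ which is the identity on $\Lambda$, such that $(q,\Psi)\neq(p,\mathrm{id})$.
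\end{definition}

\begin{proposition}\label{prop:reduce}
\begin{enumerate}
\item Only finitely many surfaces of type 1 or 2 give the same pair $(S,p)$.
\item If the pair $(S,p)$ of $\bar X$ has no coincidence and $\bH(\bar X)\simeq\bH(\bar X')$, then $\bar X\simeq\bar X'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B^*\subset\bA^1$ be the locus of smooth fibers. Over $B^*$ the points $x$ with $2x\sim E$ form a torsor under the $2$-torsion of $S$. It is a finite cover of $B^*$, so its algebraic structure is determined by its class in $H^1(B^*,\bV/2)$. Pushing it out along $S[2]\subset S$ recovers the generic fiber of $X$ with the divisor class of $E$, and hence also the minimal model $X$. By Lemma~\ref{lem:rigid}, the class of the torsor and the position of the special fiber determine $\bar X$. This proves (1).

Identify $U$ with $S\setminus S_p$. The divisor $E-2O$ defines a holomorphic section $e$ of $S$ over $B^*$, and the torsor is $\{x\mid 2x=e\}$. So its class is the image of $\epsilon=[E]-2[O]\in L(U)$ under $L(U)\to H^1(B^*,\bV/2)$.

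Now let $\Phi:\bH(\bar X)\to\bH(\bar X')$ be an isomorphism. The fiber degree $H^2(U)\to\bZ(-1)$ is a morphism of mixed Hodge structures, so it is determined by its restriction to $W_2$. There it is $0$ on $\Lambda$ and $2$ on $E$. Hence $\Phi$ preserves the fiber degree. It therefore restricts to $L(S,p)\to L(S',p')$, and $\Phi(\epsilon)\equiv\epsilon'\bmod 2L(S',p')$.

The algebraic roots in $\Lambda'$ are the roots spanned by the fiber components not meeting $O'$. Choose $w$ in their Weyl group so that $w\Phi$ preserves simple roots. Extend $w\Phi|_\Lambda$ to $H^2(S)$ by matching the classes of the zero sections and of the fibers. This Hodge isometry takes an ample class to an ample class. So $w\Phi|_\Lambda=g^*$ for an isomorphism $g:S'\to S$ of elliptic surfaces with section.

Reflections in fiber components act on $L(S',p')$ as automorphisms of the mixed Hodge structure, and do not change restrictions over the smooth locus. Thus $(g^*)^{-1}w\Phi:L(S,p)\to L(S,g(p'))$ is an isomorphism which is the identity on $\Lambda$. As there is no coincidence, $g(p')=p$ and $w\Phi=g^*$ on $L(S,p)$. Hence $g$ identifies the two torsors. For type 2 it also matches the special fibers, because $\Phi$ takes the root $[G]$ to $[G']$ and $w$ preserves the root system of each fiber. So $\bar X\simeq\bar X'$.
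\end{proof}

\section{Coincidences on elliptic K3 surfaces}

\subsection{The form attached to a coincidence}
This section is devoted to the following result.

\begin{proposition}\label{prop:key}
Consider the pairs $(S,p)$ which satisfy $(*)$ and have a coincidence.
\begin{enumerate}
\item Their Weierstrass data form a constructible set.
\item None of them is isotrivial.
\item For a given value of $j(S_p)$ there are finitely many up to isomorphism.
\end{enumerate}
\end{proposition}

A coincidence $\Psi$ induces an isomorphism $\phi$ between the elliptic curves $S_p$ and $S_q$. This determines $\Psi$, since there is no non-zero morphism $H^1(S_p)(-1)\to\Lambda$. In particular $\phi\neq1$ if $p=q$. Given $(q,\phi)$, the map $\Psi$ exists exactly when the two extension classes \eqref{eq:ext} agree.

Divide the variety of data $(S,p,q,\phi)$ into finitely many smooth strata on which the types of the singular fibers are constant, and on which $p=q$ holds everywhere or nowhere. On each stratum the difference of the extension classes is an admissible normal function of weight $-1$. The zero locus of such a function is algebraic \cite{BP}. This proves (1).

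Fix a coincidence and put $D=S_p\cup S_q$. The map $x\mapsto x-\Psi(x)$ from $L(S,p)$ to $H^2(S\setminus D)$ kills $\Lambda$. So it gives a morphism of mixed Hodge structures
\[
\xi:H^1(S_p)(-1)\to H^2(S\setminus D).
\]
Write $S_p=\bC/\Gamma$ with coordinate $z$. The class $\xi(dz)$ lies in $F^2$, so it is represented by a $2$-form $\eta$ with logarithmic poles along $D$. \emph{All periods of $\eta$ lie in $\Gamma$.}

Integration over tubes around $S_p$ gives a map $r_p:H_1(S_p)\to\Gamma$. If $p\ne q$, then $r_p$ and $r_q$ are isomorphisms. If $p=q$, then $r_p$ is $1-\phi$, up to replacing $\phi$ by its inverse. It is then non-zero of degree at most $4$.

\subsection{Isotrivial fibrations}
\begin{proof}[Proof of Proposition~\ref{prop:key}(2)]
Suppose $S$ is isotrivial. Since $e(S)=24$, condition $(*)$ leaves two cases. Either $j=0$ and there are at least ten singular fibers, all but at most one of type $I\!I$. Or $j=1728$ and there are at least seven, all but at most one of type $I\!I\!I$. Put $n=6$, respectively $n=4$.

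The family becomes constant, with fiber $A=\bC/\Gamma$, on a cyclic cover $\tilde B\to\bP^1$ of degree $n$. Let $\sigma$ generate its group, which acts on $A$ through $\mu_n$. Let $\tilde P$ and $\tilde\Delta$ be the preimages in $\tilde B$ of $\{p,q\}$ and of the singular values.

For reasons of weight, the image of $\xi$ vanishes on all fiber components. So it lies in $H^1(\bP^1\setminus\{p,q\},R^1\pi_*\bZ)$. The singular fibers are simply connected, so the stalks of $R^1\pi_*\bZ$ vanish there. Pulling back to $\tilde B$ thus gives an element of
\[
H^1(\tilde B\setminus\tilde P,\tilde\Delta)\otimes\operatorname{End}H^1(A).
\]
Let $\tau\in H^1(\tilde B\setminus\tilde P,\tilde\Delta)$ be its trace. By equivariance, $\tau$ is killed by $\Phi_n(\sigma)$, where $\Phi_n$ is the cyclotomic polynomial.

Since $\xi$ is a morphism, the image of $\tau$ in $H^1(\tilde B\setminus\tilde P)$ is an integral class in $F^1$. It is therefore the class of $\frac1{2\pi i}d\log f$ for a rational function $f$. The divisor of $f$ is a sum of two divisors, one over $p$ and one over $q$, each with multiplicities $\zeta+\bar\zeta$, $\zeta\in\mu_n$. The sum is not zero, also when $p=q$, because then $\phi\ne1$. Hence $f$ is non-constant of degree at most $8$ if $n=6$, and at most $4$ if $n=4$.

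The form $\frac1{2\pi i}d\log f$ also defines a class relative to $\tilde\Delta$, again killed by $\Phi_n(\sigma)$. It differs from $\tau$ by an element coming from $H^0(\tilde\Delta,\bC)$. Every point of $\tilde\Delta$ has a non-trivial stabilizer, so this space contains no faithful character and the difference is zero. So the form has integral periods along paths between points of $\tilde\Delta$. This means that $f$ is constant on $\tilde\Delta$. But $\tilde\Delta$ has at least $10$, respectively $7$ points, which exceeds $\deg f$.
\end{proof}

\subsection{Non-isotrivial fibrations}
From now on $j$ is not constant. Integrating $\eta$ along the fibers gives a $1$-form with values in $\bV\otimes\bC$ on the locus of smooth fibers other than $S_p,S_q$. Its cohomology class is that of $\eta$. So it has a multivalued primitive $\ba$ \emph{whose branches differ by sections of $\bV\otimes\Gamma$}. The monodromy of $\ba$ around $p$ is the translation by $\pm r_p$. Since $\bV$ has no invariants, $\ba$ is determined by its monodromy cocycle.

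A substitution $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ rescales $dx/y$ by $\lambda^{-1}$. So the generic fiber of $S$ has a unique equation
\begin{equation}\label{eq:normal}
y^2=x^3+\mathsf Ax+\mathsf B,\qquad \mathsf A,\mathsf B\in\bC(t),\qquad\text{with}\quad\eta=dj\wedge dx/y .
\end{equation}
Let $\cC$ be the smooth projective model of the plane curve traced out by $(\mathsf A,\mathsf B)$, and let $k:\bP^1\to\cC$ be the induced map. It has degree at most $\deg j\le24$. The formulas \eqref{eq:normal} define an elliptic surface over $\cC$ with a $2$-form, and $(S,\eta)$ is birational to their pullback. Let $\cC^*\subset\cC$ be the locus where the fiber is smooth and the form has no pole.

\begin{lemma}\label{lem:etale}
If $S$ satisfies $(*)$, then $k$ is unramified over $\cC^*$.
\end{lemma}
\begin{proof}
Suppose not.

\textbf{Step 1.} \emph{Descent to a double cover.}
Regard a germ of $\ba$ at a general point as a germ on $\cC^*$. The loops along which it changes by a section of $\bV\otimes\Gamma$ form a subgroup of $\pi_1(\cC^*)$, which contains the image of $\pi_1(k^{-1}\cC^*)$. This subgroup defines a factorization $\bP^1\xrightarrow{\kappa}B'\to\cC$ with $B'\to\cC$ unramified over $\cC^*$. Let $S'\to B'$ be the relatively minimal pullback and $\eta'$ its form. The branches of the primitive of $\eta'$ differ by sections of $\bV\otimes\Gamma$. By assumption $\kappa$ has a branch point at which $S'$ has a smooth fiber. In particular $\deg\kappa\ge2$.

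Let $p'=\kappa(p)$ and let $e$ be the ramification index at $p$. The monodromy of the primitive around $p'$ is an affine map whose $e$-th power is a non-trivial translation. Its linear part has finite order in $SL_2(\bZ)$. If this part were non-trivial, the affine map would have a fixed point and finite order. So $F'=S'_{p'}$ is smooth, and $r_p=e\,r'$ for some $r':H_1(F')\to\Gamma$. Moreover $\eta$ has a pole at each point over $p'$, so $\kappa^{-1}(p')\subset\{p,q\}$.

If $p\ne q$, then $r_p$ and $r_q$ are isomorphisms, so $\kappa$ is unramified over $p'$. If $p=q$, then $e=\deg\kappa$ and $e^2$ divides $\deg r_p\le4$. In both cases $\deg\kappa=2$, $\kappa^{-1}(p')=\{p,q\}$, and $r'$ is an isomorphism. Thus $F'=\bC/\Gamma$ by means of the residue of $\eta'$.

\textbf{Step 2.} \emph{The surface $S'$ is rational.}
Under a ramified quadratic base change the Euler number of a fiber is doubled, except that for a non-reduced fiber one must then subtract $12$. So $24=2e(S')-12m$, where $m$ is the number of non-reduced fibers over the two branch points. Here $m\le1$ and $12\mid e(S')$. Hence $m=0$ and $e(S')=12$.

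\textbf{Step 3.} \emph{A large fiber.}
The form $\eta'$ is holomorphic off $F'$, because its pullback is holomorphic off $D$. Twice a cycle on $S'\setminus F'$ is the image of its pullback, so the periods of $\eta'$ lie in $\frac12\Gamma$.

Write $S'$ as the blow-up of $\bP^2$ in nine points $z_1,\dots,z_9$ of the cubic $F'$, where repeated points are infinitely near along $F'$. The difference of two exceptional classes is represented in $S'\setminus F'$ by joining them with a tube around a path in $F'$. The period of $\eta'$ on this cycle is $\pm(z_i-z_j)$ modulo $\Gamma$. So the $z_i$ differ by points of order at most two, and three of them coincide. This produces two $(-2)$-curves, disjoint from $F'$, with intersection number one. They lie in a fiber with at least three components.

If this fiber is not over a branch point, it occurs twice in $S$. Otherwise it is reduced by Step 2, so it is $I_n$ with $n\ge3$ or $I\!V$, and $S$ has a fiber $I_{2n}$ or $I\!V^*$. Each case contradicts $(*)$.
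\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(3)]
Consider an irreducible algebraic family of coincidences, contained in one stratum, with $j(S_p)$ constant. We show that over a small polydisc of smooth points of its base only finitely many pairs $(S,p)$ occur. One isomorphism class is then Zariski dense in the family, and noetherian induction finishes the proof.

Let $u$ be the parameter in the polydisc. We can keep $\Gamma$ fixed. Then $\eta_u$ varies holomorphically and its cohomology class is flat. So we can choose the primitives $\ba(t,u)$ with a cocycle independent of $u$, and they are then holomorphic in $u$.

Let $\dot\ba$ be the derivative with respect to one of the coordinates $u$. It is a single-valued section of $\bV\otimes\cO$. Since $\partial_t\ba$ lies in the Hodge subbundle $F^1$, the class $\nu$ of $\dot\ba$ modulo $F^1$ does not depend on how the coordinate $t$ is chosen as $u$ varies. For fixed $u$ it is a section, away from finitely many points, of the dual of the Hodge bundle, which is $\cO_{\bP^1}(-2)$.

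We check that $\nu$ extends over these points. Center $t$ at one of them for all $u$, and let $\varpi=dx/y$ in a minimal Weierstrass equation. We must show that the function $\langle\dot\ba,\varpi\rangle$ is holomorphic at $t=0$.
\begin{itemize}
\item At a singular fiber the periods of $\varpi$ are $O(|t|^{-c})$ with $c<1$, locally uniformly in $u$. So $\ba$ is bounded on sectors, and by Cauchy's estimate so is $\dot\ba$. Hence $\langle\dot\ba,\varpi\rangle=O(|t|^{-c})$.
\item At $p$ and $q$ the periods of $\varpi$ are bounded, and $\ba$ and $\dot\ba$ are $O(|\log|t||)$.
\end{itemize}
In both cases the singularity is removable. As $\cO(-2)$ has no sections, $\nu=0$.

Near a general point use $(j,u)$ as coordinates. We have just shown that $\dot\ba=\mu\,\partial_j\ba$ for some function $\mu$. In a flat frame the line $F^1$ depends only on $j$, so $\partial_j\dot\ba=\partial_u\partial_j\ba$ lies in $F^1$. On the other hand it is congruent to $\mu\,\partial_j^2\ba$, and $\partial_j^2\ba\notin F^1$. So $\mu=0$, and $\ba$ is a function of $j$ alone.

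Now $\partial_j\ba$ is the vector of periods of $dx/y$ in \eqref{eq:normal}, and these periods determine $\mathsf A$ and $\mathsf B$. So the plane curve traced out by $(\mathsf A,\mathsf B)$ does not depend on $u$. By Lemma~\ref{lem:etale} the maps $k_u$ are covers of the fixed curve $\cC$, of bounded degree and unramified over $\cC^*$. There are finitely many such covers, hence finitely many pairs $(S_u,\eta_u)$. Since $p$ is a pole of $\eta$, there are finitely many pairs $(S,p)$.
\end{proof}

\section{The mixed period map}

\subsection{Infinitesimal mixed Torelli}
Let $\bar X$ be given by an equation $\mathsf F$ of degree $d$. The tangent space to its Kuranishi family as a hypersurface is the degree $d$ part $R^d_{\mathsf F}$ of the Jacobian ring \cite[\S1.2]{PP}.

\begin{theorem}\label{thm:local}
For every surface of type 1 or 2, the differential of the mixed period map is injective on $R_{\mathsf F}^d$.
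\end{theorem}
\begin{proof}
We use the dual variation $H^2_c(U)$. Here $F^2$ is spanned by $\omega$, and $\operatorname{Gr}_F^1=H^1(\Omega^1_X(\log C)(-C))$. The derivative of the line $F^2$ is the contraction of $\omega$ with the Kodaira--Spencer class in $H^1(T_X(-\log C))$; cf.\ \cite{Usui}. As a section of $\Omega^2_X(\log C)$, the form $\omega$ has divisor $2C$. So contraction gives an exact sequence
\[
0\to T_X(-\log C)\to\Omega_X^1(\log C)(-C)\to\Omega^1_X(\log C)(-C)|_C\to0 .
\]
The last sheaf is an extension of $\cO_C(-C)$ by itself. This line bundle has order two, so it has no cohomology. Hence contraction is an isomorphism on $H^1$.

It remains to show that if $\mathsf F+\varepsilon\mathsf F_1$ induces a trivial first order deformation of $X$, then $\mathsf F_1$ is in the Jacobian ideal. The exceptional curves have negative normal bundle, so a trivialization preserves them and restricts to the smooth locus of $\bar X$. The relative canonical ring of the deformed smooth locus is $\bC[\varepsilon][x_0,\dots,x_3]/(\mathsf F+\varepsilon\mathsf F_1)$, because the canonical sheaf is $\cO(1)$ and the affine cone is normal. So this is a trivial deformation of the graded ring, which is the assertion.
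\end{proof}

\subsection{Global mixed Torelli}
\begin{theorem}\label{thm:global}
For $i=1,2$ there is a closed subset $Z_i\subset\cM_i$ of dimension at most one, on which $j(C)$ has finite fibers, with the following property. If $\bar X\notin Z_i$, or if $X$ is isotrivial, then $\bar X$ is the only surface of type $i$ with mixed period $\bH(\bar X)$.
\end{theorem}
\begin{proof}
Let $Z_i^0$ be the set of surfaces whose pair $(S,p)$ has a coincidence. By Proposition~\ref{prop:reduce}(2), each surface outside $Z^0_i$ is determined by its mixed period. By Proposition~\ref{prop:key} the set $Z_i^0$ is constructible and contains no isotrivial surface.

A value of $j(C)$ leaves finitely many values for $j(S_p)$. By Propositions~\ref{prop:key}(3) and \ref{prop:reduce}(1), it is therefore taken at finitely many points of $Z_i^0$. So $\dim Z_i^0\le1$, and the closure $Z_i$ of $Z_i^0$ has the required properties.
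\end{proof}

\begin{remark}
The argument does not exclude isolated coincidences, nor curves of them along which $j(C)$ varies. In the second case the class of $\eta$ is no longer flat. We know no quasi-smooth example of either kind.
\end{remark}

\subsection{A counterexample with rational double points}
If $\bar X$ has rational double points, we define $\bH(\bar X)$ by means of the minimal resolution as before, including the classes of the new exceptional curves. The following example has as its Jacobian one of Inose's fibrations with two fibers $I\!I^*$ \cite{Inose}. Put
\begin{align*}
f_1(t,z)&=z^4-4z^3+t^2(13-7t)z^2+t^4(6t-10)z+t^5,\\
f_2(t,z)&=t^5z^4f_1(1/t,1/z),
\end{align*}
and let $\bar X_k\subset\bP(1,2,3,7)$ be given by
\[
x_3^2=x_0^{-4}x_1^9\,f_k\bigl(1+x_0^2/x_1,\ 1+x_0x_2/x_1^2\bigr),\qquad k=1,2.
\]

\begin{proposition}\label{prop:example}
The $\bar X_k$ are surfaces of degree $14$ with smooth canonical curve. Each is quasi-smooth apart from one point of type $E_8$ and one of type $D_8$. One has $\bH(\bar X_1)\simeq\bH(\bar X_2)$, but $\bar X_1\not\simeq\bar X_2$.
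\end{proposition}
\begin{proof}
Give $s=t-1$ weight $2$ and $\zeta=z-1$ weight $1$. The part of $f_k$ of lowest weight is $\zeta^4\pm5s\zeta^2+2s^2$. So the equation is polynomial, and the curve $x_0=0$ is the quasi-smooth curve $x_3^2=x_1(x_2^4\pm5x_1^3x_2^2+2x_1^6)$. In the present coordinate the double fiber lies over $t=1$.

The invariants of the quartic $f_1$, scaled so that its discriminant is proportional to $4I^3-J^2$, are
\[
I=49\,t^4(1-t)^2,\qquad J=t^6(1-t)^3\rho(t),\qquad\rho(t)=972t-1010-432/t .
\]
So the $j$-invariant is a fractional linear function of $\rho^2$. There are fibers $I\!I^*$ over $0$ and $\infty$, and four fibers $I_1$ where $\rho=\pm686$.

Thus further singular points of $\bar X_k$ can only lie over $0$ and $\infty$. Over $0$ the branch curve has one singular point, with principal part $cz^3+t^5$, $c\neq0$. It is of type $E_8$. Over $\infty$ it has one, which in suitable local coordinates has principal part $u(v^4+c'uv+u^3)$, $c'\ne0$. It is of type $D_8$.

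Under $(t,z)\mapsto(1/t,1/z)$ both function fields become that of $w^2=(t-1)f_1(t,z)$. Both minimal resolutions have nef canonical class, so they are one and the same surface $X$. In the coordinates of $\bar X_1$, the two $(-3)$-curves are $E_1=\{z=\infty\}$ and $E_2=\{z=0\}$. The surface $\bar X_1$ has its $E_8$ point over $0$, and $\bar X_2$ has it over $\infty$. An isomorphism $\bar X_1\simeq\bar X_2$ would give an automorphism of $X$ acting on the base by fixing $1$ and exchanging $0$ and $\infty$, that is, by $t\mapsto1/t$. This is impossible, since $\rho(1/t)^2\neq\rho(t)^2$.

The multiple components of the two fibers $I\!I^*$ span unimodular lattices $K_0\simeq K_\infty\simeq E_8(-1)$. Pairing with these compact curves splits the mixed Hodge structure:
\[
H^2(U)=K_0\oplus K_\infty\oplus H'.
\]
Let $\Phi$ exchange $K_0$ and $K_\infty$, matching the fiber components, and be the identity on $H'$. It preserves the mixed Hodge structure and the intersection form.

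The classes $E_1$ and $E_2$ differ by a vertical divisor, so they have the same component in $H'$. In each fiber $I\!I^*$, the curve $E_k$ meets only the component that is not contracted in $\bar X_k$. For $E_1$ this component has complement $E_8$ over $0$ and $D_8$ over $\infty$, and for $E_2$ it is the other way round. Hence $\Phi(E_1)=E_2$. For the same reason $\Phi$ takes the $(-2)$-curves contracted in $\bar X_1$ to those contracted in $\bar X_2$.
\end{proof}

\section{The degree of the pure period map}

For type 1 the pure period is $\Lambda$, by Lemma~\ref{lem:compare}. For type 2 it is the orthogonal complement of the root $[G]$ in $\Lambda$, and this determines $\Lambda$. By the Torelli theorem, a general fiber of the pure period map thus consists of the surfaces with a given Jacobian $S$. Here $S$ is a general elliptic K3 surface for type 1, and a general one with a fiber $I_2$ for type 2. Its only automorphisms as an elliptic surface with section are $\pm1$.

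\subsection{Binary quartics and tangent curves}
Write $S$ as $y^2=4x^3-g_2x-g_3$, and let $R$ be the curve $4x^3-g_2x-g_3=0$ in the total space of $\cO_{\bP^1}(4)$. Let $\mathfrak h$ denote its $g^1_3$. Consider the curves
\[
\Sigma:\ ax=H,\qquad\text{with $a,H$ binary forms of degrees $1$ and $5$.}
\]
For type 1, the curve $\tilde R=R$ is smooth of genus $10$, and the $\Sigma$ cut out a $g^7_{15}$ in $\cN=5\mathfrak h$. For type 2, the curve $R$ has a node $n$. Its normalization $\tilde R$ has genus $9$, and the $\Sigma$ through $n$ cut out a residual $g^6_{13}$ in $\cN=5\mathfrak h-n_1-n_2$, where $n_1,n_2$ lie over $n$.

In both cases $K_{\tilde R}-\cN=\mathfrak h$. So we have a complete $g^r_{2r+1}$ with $h^1(\cN)=2$ on a curve of genus $g=r+3$, where $r=7$, respectively $6$. Define the scheme
\[
Y=\{(D,p)\in\tilde R^{(r)}\times\tilde R\ \mid\ 2D+p\in|\cN|\}.
\]

\begin{lemma}\label{lem:quartic}
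The points of $Y$ for which $\Sigma$ is irreducible, that is $a\nmid H$, are isolated and reduced. They correspond bijectively to the surfaces of the given type with Jacobian $S$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{Transversality.}
The forms $b_0x^3+b_4x^2+b_8x+b_{12}$ make up a space of dimension $28$. Restriction to an irreducible $\Sigma\simeq\bP^1$ has a kernel of dimension $12$, so it is onto $H^0(\cO(15))$. Hence the tuples $(\Sigma,D,p,R)$, with $R$ monic cutting out $2D+p$ on $\Sigma$, form a smooth irreducible variety of dimension $7+8+12=27$. For type 2 we add a point $n\in\Sigma$, ask that $R$ be singular there, and use the divisor $2n+2D+p$. The dimension is then $7+8+11=26$.

These are the dimensions of the families of smooth and of nodal curves $R$. By generic smoothness, the tuples over a general $R$ form a finite reduced scheme made of general tuples. At such a tuple the $r$ tangencies are simple and distinct from $p$ and $n$, and this scheme coincides with $Y$.

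\textbf{Step 2.} \emph{From surfaces to curves.}
After completing the square, either type has an equation
\[
w^2=f=az^4+4bz^3+6cz^2+4dz+e,\qquad z=x_2,
\]
with coefficients in $\bC[x_0,x_1]$ of weighted degrees $2,5,8,11,14$. For type 2 one has $f=\frac14x_0^2Q^2-x_1P$. So the equations of type 2 correspond to the quartics which become a square on one fiber. By classical invariant theory (see \cite{Cre}) the Jacobian has
\[
g_2=ae-4bd+3c^2,\qquad g_3=ace+2bcd-ad^2-b^2e-c^3,
\]
and the seminvariants $H=b^2-ac$ and $V=a^2d-3abc+2b^3$ satisfy
\begin{align}
V^2&=4H^3-g_2a^2H-g_3a^3,\label{eq:syz}\\
a^3f&=Z^4-6HZ^2+4VZ+a^2g_2-3H^2,\qquad Z=az+b.\label{eq:reduced}
\end{align}
We view elements of even degree as binary forms in $x_0^2,x_1$. As $V$ has odd degree, $V^2$ is $x_0^2$ times the square of such a form. So \eqref{eq:syz} says that $\Sigma:ax=H$ cuts out on $R$ twice a divisor plus one point, which lies under the double fiber. For a general surface $a\nmid H$. The curve $\Sigma$ depends only on the surface, and by \eqref{eq:reduced} it determines $(X,E)$, hence $\bar X$.

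Suppose that on some fiber with $a\ne0$ the quartic is $z^2(az^2+4bz+6c)$ with $c\neq0$. The double point of that fiber of $R$ is $x=c/2$. It lies on $\Sigma$ exactly when $2b^2=3ac$, that is, when the quartic is a square. So type 2 corresponds to the curves $\Sigma$ through the node.

\textbf{Step 3.} \emph{From curves to surfaces.}
Let $a\nmid H$, and let the right-hand side of \eqref{eq:syz} be a linear form $s$ times a square. Then $s$ is not proportional to $a$. Put $s=x_0^2$, $a=x_1$, and define $V$ by \eqref{eq:syz}. Choose $b\in\bC x_0^5$ with $b^2\equiv H$ and $2b^3\equiv V$ modulo $a$. Define $c,d,e$ successively by the formulas for $H$, $V$, $g_2$.

Clearly $c$ is a polynomial. Next, $(2b^3-3abc)^2\equiv4H^3\equiv V^2\bmod a^2$, so $d$ is a polynomial. By \eqref{eq:syz} the second invariant of $f$ is $g_3$. So both $ae$ and $He$ are polynomials, and hence so is $e$. Finally, the quasi-smoothness conditions are open, and by Step 2 they hold for some tuple of Step 1. So they hold for a general one.
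\end{proof}

\subsection{The count}
Let $t=0$ be a singular fiber of $S$, of type $I_1$ for type 1 and of type $I_2$ for type 2. The fiber of $R$ there consists of a double point and a simple point $p_0$. Put $M_0=2\mathfrak h+r_0$ for type 1, where $r_0$ is the ramification point, and $M_0=2\mathfrak h$ for type 2. The members with $a=0$ and $H=tq^2$, $\deg q=2$, form a plane $\Pi\subset Y$. There are $24$ such planes for type 1 and one for type 2.

\begin{lemma}\label{lem:planes}
These planes contain all points of $Y$ for which $\Sigma$ is reducible.
\end{lemma}
\begin{proof}
If $a=0$, the divisor of $H$ is a sum of fibers. It has just one point of odd multiplicity, after subtracting $n_1+n_2$ for type 2, only in the cases listed.

Otherwise $a\mid H$, and after a translation $\Sigma$ is $ax=0$ and $R$ is $x^3+b_4x^2+b_8x+b_{12}=0$. The fiber $a=0$ of $S$ is singular, since otherwise it would contain two points of odd multiplicity. Projecting the divisor to the base shows that $ab_{12}$ is a linear form times a square. So either $b_{12}$ is a square, or $b_{12}=a\,s\,b_5^2$ with $s$ linear and one of $b_8$, $b_4^2-4b_8$ vanishes at $a=0$.

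Each of these three irreducible families has dimension $21$, and its general member is smooth by Bertini's theorem. Up to translation, smooth curves $R$ depend on $22$ parameters and nodal ones on $21$. So our general $R$ is in none of the three families.
\end{proof}

The scheme $Y$ is the preimage of $|\cN|\subset\tilde R^{(2r+1)}$ under the map $(D,p)\mapsto2D+p$. By de Jonqui\`eres' formula \cite[Ch.~VIII, \S5]{ACGH}, the corresponding intersection number is the coefficient of $u^rv$ in $(1+4u+v)^g(1+2u+v)^{-2}$. This equals
\begin{equation}\label{eq:dJ}
2^r\Bigl(g\sum_{k\le r}\binom{g-1}k-2\sum_{k\le r}\binom gk\Bigr)=
\begin{cases}2^7(5020-1936)=394752&(r=7),\\ 2^6(2223-932)=82624&(r=6).\end{cases}
\end{equation}

\begin{lemma}\label{lem:excess}
Each plane $\Pi$ contributes $4$ to \eqref{eq:dJ}.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{The scheme structure of $Y$ along $\Pi$.}
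Put the double point of the fiber at $x=0$. Then $H^0(K_{\tilde R}-M_0)$ has basis $x,t,t^2,t^3,t^4$, with orders $0,1,2,3,4$ at $p_0$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
h^0(M_0)=h^0(M_0+5p_0)=3 .
\end{equation}
In particular $\Pi=|M_0|\times\{p_0\}$, and $H^0(M_0)$ has basis $1,t,t^2$.

For $p$ near $p_0$ put $\delta=t(p)$, and let $M_\delta$ be the square root of $\cN(-p)$ close to $M_0$. Near $\Pi$, the scheme $Y$ is the relative linear system of the family $M_\delta$. Put a matrix computing the cohomology of this family in Smith normal form. Then $Y$ takes the form
\[
\delta^{m_1}y_1=\delta^{m_2}y_2=\delta^{m_3}y_3=0\quad\text{in }\bP^2\times\bA^1,
\]
and the module of sections of $M_\delta$ over $\bC[\delta]/\delta^k$ has length $\sum_i\min(m_i,k)$.

These sections are the sections $\varphi$ of $M_0$, with poles only at $p_0$, for which $\varphi\cdot(1-\delta/t)^{-1/2}$ is regular at $p_0$. The pole of $\varphi$ has order less than $k$. For $k\le6$ it follows from \eqref{eq:RR} that $\varphi$ is a combination of $1,t,t^2$. The conditions on its coefficients are given by the matrix with entries
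\[
\binom{2l}l(\delta/4)^l,\qquad l=i+j-1,\quad i\ge1,\quad 1\le j\le3 .
\]
Every $m\times m$ minor is divisible by $\delta^{m^2}$. The leading minors have exactly this order, because those of the matrix of binomial coefficients are $2,4,8$. Hence $(m_1,m_2,m_3)=(1,3,5)$.

\textbf{Step 2.} \emph{The Segre class.}
Let $h$ be the class of a line in $\Pi$. We use the residual formula \cite[Prop.~9.2]{Ful}, noting that the divisor $\delta=0$ has trivial normal bundle. The scheme residual to this divisor is given by $(y_1,\delta^2y_2,\delta^4y_3)$. In the surface $y_1=0$ its ideal is $\delta^2(y_2,\delta^2y_3)$, so its Segre class there is $2h+2h^2$. In $\bP^2\times\bA^1$ it is therefore $(2h+2h^2)/(1+h)=2h$. Thus $s(Y,\bP^2\times\bA^1)=1+2h$.

On a complete linear system of degree $m$, the tangent bundle of $\tilde R^{(m)}$ has Chern class $(1+\xi)^{m-g+1}$, where $\xi$ is the hyperplane class \cite[Ch.~VII]{ACGH}. So the tangent bundle of $\tilde R^{(r)}\times\tilde R$ has class $(1+h)^{-2}$ on $\Pi$, and the normal bundle of $|\cN|$ pulls back to a bundle of class $(1+2h)^{-2}$.

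For a smooth ambient variety $W$, the class $c(T_W)\cap s(Y,W)$ does not depend on $W$ \cite[Example~4.2.6]{Ful}. Hence $s(Y,\tilde R^{(r)}\times\tilde R)=(1+h)^5(1+2h)$ along $\Pi$. By \cite[Prop.~6.1]{Ful} the contribution of $\Pi$ is the coefficient of $h^2$ in $(1+h)^5/(1+2h)$, which is $10-10+4=4$.
\end{proof}

\begin{theorem}\label{thm:degree}
A general fiber of the pure period map consists of $394656$ isomorphism classes of surfaces for type 1, and of $82620$ for type 2.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:quartic}, \ref{lem:planes} and \ref{lem:excess} and formula \eqref{eq:dJ}, these numbers are $394752-24\cdot4$ and $82624-4$.
\end{proof}

By Theorem~\ref{thm:global}, the mixed period separates all the surfaces in such a fiber.

\end{document}
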